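\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\qhd}{\Q\mathrm{HD}}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorem0}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\resgraph}[4]{%
\begin{center}
\begin{tikzpicture}[scale=1.2]
\draw (0,0)--(2,0) (4,0)--(6,0) (5,0)--(5,.8);
\draw[dashed] (2,0)--(4,0);
\foreach \a in {0,1,2,4,5,6} {\fill (\a,0) circle [radius=.08];}
\fill (5,.8) circle [radius=.08];
\node[above=3pt] at (3,0) {$\overbrace{\hspace{2.5cm}}^{p}$};
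\node[above=2pt] at (0,0) {$#1$};
\node[above=2pt] at (1,0) {$#2$};
\node[above=2pt] at (6,0) {$#3$};
\node[left=2pt] at (5,.8) {$#4$};
\end{tikzpicture}
\end{center}}

\begin{document}

\title[The exceptional rational homology disk smoothings]
{A short computation of the fundamental groups of the exceptional rational homology disk smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surface singularity, rational homology disk, Milnor fibre, anticanonical cycle}
\subjclass{14B07, 14J26, 32S50}

\begin{abstract}
Artal Bartolo and Wahl found the fundamental groups of the rational homology disk smoothings of the surface singularities $\mathcal B^3_2(p)$, $\mathcal C^3_2(p)$ and $\mathcal C^3_3(p)$. We give a shorter proof of their theorems, without braid monodromy. A single $(-1)$-curve closes the long arm of the curve at infinity into an anticanonical cycle. For both $\mathcal C$ families, a neighborhood of this cycle yields two generators with $gcg^{-1}=c^{-k}$, and a greatest common divisor then shows that the group is abelian. For $\mathcal B^3_2(p)$, the same curve gives uniqueness of the smoothing, and the singularity in the Artal--Wahl quotient construction is identified from the divisors of two invariant functions.
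\end{abstract}
\maketitle

\section*{Introduction}

Consider a smoothing of a complex normal surface singularity $(X,0)$, with Milnor fibre $M$. It is a \emph{rational homology disk} ($\qhd$) smoothing if $M$ has the rational homology of a point. The weighted homogeneous singularities with such a smoothing were classified in \cite{SSW} and \cite{bs}, and their $\qhd$ smoothing components were counted in \cite{jf} and \cite{w7}.

There are two ways to describe $M$. In a \emph{quotient construction}, a finite group $G$ acts on a threefold germ $\mathcal Y$, freely off the origin, and preserves a function $f$ with simply connected Milnor fibre; the smoothing is $f:\mathcal Y/G\to\C$, and $\pi_1(M)=G$. In \emph{Pinkham's method}, $M$ is the complement of a star-shaped curve $D$ in a projective rational surface $Z$, and $\pi_1(M)$ still has to be computed.

The three families left open in \cite{w7} were settled by Artal Bartolo and Wahl \cite{aw}, in the following theorems. Here $p\geq 0$. Each statement is followed by the resolution graph, in which unmarked vertices have weight $-2$; the graph determines the singularity \cite{laufer}.

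\begin{theorem0}\label{thm:c23}
For every $\qhd$ smoothing of $\mathcal C^3_2(p)$, the group $\pi_1(M)$ is cyclic and has order $3(p+3)$.
\end{theorem0}
\resgraph{-(p+3)}{{}}{-3}{-6}

\begin{theorem0}\label{thm:c33}
For every $\qhd$ smoothing of $\mathcal C^3_3(p)$, the group $\pi_1(M)$ is cyclic and has order $2(p+4)$.
\end{theorem0}
\resgraph{-(p+4)}{{}}{{}}{-6}

\begin{theorem0}\label{thm:b23}
The $\qhd$ smoothing of $\mathcal B^3_2(p)$ comes from an explicit quotient construction in which $\mathcal Y$ is a hypersurface in $\C^4$. The group $\pi_1(M)$ is non-abelian and has order $4(p+2)(p+3)$. It contains a cyclic subgroup of index $2$, and its abelianization has order $4(p+3)$.
\end{theorem0}
\resgraph{-(p+3)}{-3}{-4}{-4}

In \cite{aw}, Theorems~\ref{thm:c23} and~\ref{thm:c33} are deduced from plane models of $(Z,D)$ and a Zariski--van Kampen computation for the union of a nodal cubic, a conic and a line. For Theorem~\ref{thm:b23}, the main labor is to identify the quotient singularity, by following the group through the charts of a weighted blow-up. Fowler's classification \cite{jf} guarantees that these models account for all the smoothings. More recently, Park and Shin \cite{ps} have constructed smoothings of all the families by equations; for $\mathcal B^3_2(p)$ they start from the known quotient and its graph.

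Our main observation is that one curve on $Z$ can replace the plane model. Let $L$ be the long arm of $D$. Then $-K_Z-L$ is the class of a $(-1)$-curve $F$ joining the two ends of $L$, and a neighborhood of $L\cup F$ carries all of $\pi_1(M)$. This gives Theorems~\ref{thm:c23} and~\ref{thm:c33} together (\S\ref{sec:c}). For Theorem~\ref{thm:b23}, we read the graph of the quotient from six orders of vanishing (\S\ref{sec:resolution}), and we use $F$ to prove uniqueness (\S\ref{sec:b}). We assume no result of \cite{aw} and do not need Fowler's classification. Besides Pinkham's compactification and standard surface theory, we quote four general theorems, each stated where it is used: Hamm's connectivity theorem, the Demazure--Pinkham description of graded rings, Bertini's theorem for fundamental groups, and Mumford's presentation.

Several ideas are borrowed. The group and the equations in \S\S\ref{sec:group}--\ref{sec:equations} are those of \cite{aw} with the coordinates rescaled, and the check that the action is free is theirs too. The curve $F$ is visible in the models of \cite{aw}. Locating $(-1)$-curves by Riemann--Roch and nef divisors is Fowler's method, and Proposition~\ref{prop:unique} is his result; the exclusion of $(-1)$-curves meeting $D$ only once appears in \cite[\S2]{w7}. Studying a fundamental group near a nodal curve of positive self-intersection goes back to Nori \cite{nori}.

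\section{The family \texorpdfstring{$\mathcal B^3_2(p)$}{B32(p)}}

Put $m=p+2$, and give the coordinates $x,y,z,w$ of $\C^4$ the weights $1,1,m,m$. Let
\[
\mathcal Y=\{zw=x^{2m}-y^{2m}\},\qquad f=xw+yz,\qquad Y=\mathcal Y\cap\{f=0\}.
\]

\begin{theorem}\label{thm:quotient}
For the group $G\subset SL(4,\C)$ defined below, $f:\mathcal Y/G\to\C$ is a $\qhd$ smoothing of $\mathcal B^3_2(p)$ whose Milnor fibre has fundamental group $G$.
\end{theorem}

\subsection{The group \texorpdfstring{$G$}{G}}\label{sec:group}
\mbox{}

Let $N=2m(m+1)$ and $k=2m+1$, so that $k^2\equiv1$ and $km\equiv-m \pmod N$. Choose a primitive $N$-th root of unity $\omega$ and a square root $\tau$ of $\omega^m$; note that $\tau^{2m+2}=-1$. The generators of $G$ are
\begin{align*}
S(x,y,z,w)&=(\omega x,\ \omega^{-k}y,\ \omega^{k}z,\ \omega^{-1}w),\\
T(x,y,z,w)&=(\tau y,\ \tau x,\ \tau^{-1}w,\ \tau^{-1}z).
\end{align*}

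\begin{proposition}\label{prop:group}
The group $G$ is non-abelian of order $4m(m+1)$, the subgroup $\langle S\rangle$ has index $2$, and the abelianization has order $4(m+1)$. The action on $\C^4\setminus\{0\}$ is free.
\end{proposition}

\begin{proof}
We have $T^2=S^m$ and $TST^{-1}=S^{-k}$, and $T$ is not diagonal. So $|G|=2N$, and the commutator subgroup is $\langle S^{k+1}\rangle$, of order $m\geq2$. The eigenvalues of $S$ are primitive $N$-th roots of unity, so $\langle S\rangle$ acts freely. Finally $(S^iT)^2=S^{m(1-2i)}\neq I$, so $S^iT$ fixes only the origin.
\end{proof}

\subsection{The equations}\label{sec:equations}
\mbox{}

Both $S$ and $T$ fix $f$, and they multiply the equation of $\mathcal Y$ by $\omega^{2m}$ and $\tau^{-2}$ respectively. The hypersurface $\mathcal Y$ is smooth off the origin.

On $Y$, one has $x=0$ if and only if $y=0$. The part of $Y$ where $xy\neq0$ is the smooth surface
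\begin{equation}\label{eq:open}
w=-\frac{yz}{x},\qquad z^2=\frac{x}{y}\,(y^{2m}-x^{2m}).
\end{equation}
The rest consists of the $z$-axis and the $w$-axis, which $T$ exchanges. Along the punctured $z$-axis the Jacobian of the two equations with respect to $(y,w)$ is invertible, so $Y$ is smooth there, with local coordinates $x,z$. From $y=-xw/z$ and $zw=x^{2m}(1-(w/z)^{2m})$, the orders of vanishing along this axis are
\begin{equation}\label{eq:axis}
\ord x=1,\qquad \ord w=2m,\qquad \ord y=2m+1.
\end{equation}
In particular $Y$ is an isolated complete intersection singularity, hence normal, and $f:\mathcal Y/G\to\C$ is a smoothing of $Y/G$.

\begin{proposition}\label{prop:qhd}
The Milnor fibre of this smoothing is a $\qhd$ with fundamental group $G$.
\end{proposition}

\begin{proof}
By homogeneity, the Milnor fibre of $Y$ is $\widetilde M=\mathcal Y\cap\{f=1\}$. Like every Milnor fibre of an isolated complete intersection surface singularity, it is simply connected \cite{hamm}. So it suffices to show that $\chi(\widetilde M)=|G|$.

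The loci $x=0$ and $y=0$ in $\widetilde M$ are disjoint copies of $\C^*$. On their complement put $u=xw$. Then $yz=1-u$, and the remaining equation is
\[
u(1-u)=xy(x^{2m}-y^{2m}).
\]
This is a double cover of $(\C^*)^2$, branched along the curve $\Delta$ where the right side equals $1/4$. The function $y/x$ makes $\Delta$ an unramified cover of degree $2m+2$ of $\PP^1$ minus $2m+2$ points. Hence $\chi(\widetilde M)=-\chi(\Delta)=2m(2m+2)=|G|$.
\end{proof}

\subsection{Resolution of \texorpdfstring{$Y/G$}{Y/G}}\label{sec:resolution}
\mbox{}

We write $[d_1,\dots,d_r]$ both for a chain of rational curves of self-intersections $-d_1,\dots,-d_r$ and for the continued fraction $d_1-1/(d_2-\cdots)$. Arms are read from the center outward, and $2^j$ stands for $j$ entries equal to $2$.

We use the following theorem of Demazure and Pinkham (\cite{dem}, \cite[Theorem~5.1]{p1}). Let $\spec R$ be a normal weighted homogeneous surface, and let $\varphi\neq0$ be a homogeneous rational function whose degree is the greatest common divisor of the degrees in $R$. For a point $P$ of the curve $\proj R$, with local parameter $t_P$, put
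\[
\delta_P=\ord\varphi/\ord t_P,
\]
both orders being taken along the $\C^*$-orbit over $P$. Then
\[
R=\bigoplus_{j\geq0} H^0\Bigl(\proj R,\ \sum_P\lfloor j\delta_P\rfloor P\Bigr)\varphi^j,
\]
and $\spec R$ has a star-shaped resolution. The central curve is $\proj R$, with self-intersection $-\sum\lceil\delta_P\rceil$, and each $\delta_P\notin\Z$ gives an arm with continued fraction $1/(\lceil\delta_P\rceil-\delta_P)$.

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Only the graph of $Y/G=\spec R$ remains to be found. On $Y$ put
\[
v=\frac{x^m-y^m}{x^m+y^m},\qquad t=v^2,\qquad \varphi=xwv.
\]
The functions $v$ and $xw=-yz$ are fixed by $S$ and change sign under $T$, so $t$ and $\varphi$ are invariant. The element $S^{2m}$ acts as a primitive $(m+1)$-th root of unity in $\C^*$. So all degrees in $R$ are multiples of $m+1=\deg\varphi$, as required.

Next, $t$ is a coordinate on $\proj R$. Indeed, by \eqref{eq:open} a general $\C^*$-orbit in $Y$ is specified by $y/x$ and a choice of sign for $z/x^m$, while $t$ determines $(y/x)^m$ up to inversion. Now $T$ inverts $y/x$, $S$ multiplies it by a primitive $m$-th root of unity, and $S^m$ fixes it and changes the sign of $z/x^m$. So $t:\proj R\to\PP^1$ has degree one.

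As $G$ acts freely, orders can be computed on $Y$. Both $xw$ and $v$ are units away from the curves in the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\text{curves in }Y&P&t_P&\ord t_P&\ord\varphi\\ \hline
x^m=y^m\neq0&0&t&4&3\\
x^m=-y^m\neq0&\infty&1/t&4&-1\\
x=y=0&1&1-t&2m^2&2m+1
\end{array}
\]
In the first two rows, \eqref{eq:open} shows that $z$ and $w$ have order $1$ and that $v$ has order $2$ and $-2$ respectively. The last row follows from \eqref{eq:axis} and $1-t=4x^my^m/(x^m+y^m)^2$.

Thus the non-zero $\delta_P$ are $\frac34$, $-\frac14$ and $\frac{2m+1}{2m^2}$. The central curve has self-intersection $-(1+0+1)=-2$, and the arms are $[4]$, $[4]$ and
\[
\frac{2m^2}{2m^2-2m-1}=[2^{m-2},3,m+1].
\]
This is the graph of $\mathcal B^3_2(p)$.
\end{proof}

\section{Computations at infinity}

\subsection{The curve at infinity}
\mbox{}

Let $M$ now be the Milnor fibre of any $\qhd$ smoothing in one of the three families. The smoothing component has negative weight, and Pinkham's compactification gives the following description (\cite{p3}, \cite[\S8.1]{SSW}; see \cite[\S1]{w7}). The interior of $M$ is diffeomorphic to $Z\setminus D$, where $Z$ is a smooth projective rational surface and $D$ is a normal crossing tree of smooth rational curves which form a basis of $\pic Z\otimes\Q$. The graph of $D$ is obtained from the resolution graph by changing the central weight from $-2$ to $-1$ and each arm $n/q$ to $n/(n-q)$.

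Thus $D=C+A+B+L$, where $C$ is the central $(-1)$-curve and the arms are $A=[2^{\alpha-1}]$, $B=[2^{\beta-1}]$ and $L=n/k$, as in the table below. The table also defines an integer $s$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
&(\alpha,\beta)&L&s&k&n\\ \hline
\mathcal C^3_2(p)&(3,6)&[p+3,2^{p+1}]&p+3&s-1&k^2+1\\
\mathcal C^3_3(p)&(2,6)&[p+3,2^{p+2}]&p+4&s-1&k^2-k+1\\
\mathcal B^3_2(p)&(4,4)&[p+2,3,2^{p+1}]&p+3&2s-1&2(s-1)^2
\end{array}
\]
We number the components of each arm from the center outward, and write $L_r$ for the tip of $L$ (Figure~\ref{fig:infinity}). Put $\pi=\pi_1(Z\setminus D)$ and $K=K_Z$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2]
\draw (-1,.6)--(0,0)--(-1,-.6) (0,0)--(2,0);
\draw[dashed] (-1,.6)--(-2.5,.6) (-1,-.6)--(-2.5,-.6) (2,0)--(4,0);
\draw[dotted,thick] (1,0)--(2.5,.9)--(4,0);
\foreach \a in {0,1,2,4} {\fill (\a,0) circle [radius=.08];}
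\foreach \a in {-1,-2.5}
{\fill (\a,.6) circle [radius=.08]; \fill (\a,-.6) circle [radius=.08];}
\fill[gray] (2.5,.9) circle [radius=.08];
\node[below=2pt] at (0,0) {$C$};
\node[below=2pt] at (1,0) {$L_1$};
\node[below=2pt] at (2,0) {$L_2$};
\node[below=2pt] at (4,0) {$L_r$};
\node[above=2pt] at (2.5,.9) {$F$};
\node[above=2pt] at (-1,.6) {$A_1$};
\node[above=2pt] at (-2.5,.6) {$A_{\alpha-1}$};
\node[below=2pt] at (-1,-.6) {$B_1$};
\node[below=2pt] at (-2.5,-.6) {$B_{\beta-1}$};
\end{tikzpicture}
\caption{The curve $D$ (black) and the curve $F$ of Proposition~\ref{prop:F} (gray).}
\label{fig:infinity}
\end{figure}

The next lemma is a standard form of the Lefschetz theorem (cf.~\cite{nori}).

\begin{lemma}\label{lem:lefschetz}
Let $W\subset Z$ be a connected curve supporting a divisor $H$ with $H^2>0$, and let $U$ be a connected open neighborhood of $W$. Then $\pi_1(U\setminus D)\to\pi$ is onto.
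\end{lemma}

\begin{proof}
Taking absolute values of the coefficients, we may assume that $H$ is effective. Passing to a multiple, we may assume by Riemann--Roch that $|H|$ maps $Z^\circ=Z\setminus(W\cup D)$ to projective space with two-dimensional image. For any morphism from a smooth irreducible variety to projective space with image of dimension at least two, the preimage of a general hyperplane is connected and its fundamental group maps onto that of the variety \cite[Theorem~1.1]{fl}. Choose a general $H'\in|H|$ so close to $H$ that $H'\subset U$. Then the surjection $\pi_1(H'\cap Z^\circ)\to\pi_1(Z^\circ)\to\pi$ factors through $\pi_1(U\setminus D)$.
\end{proof}

The lemma applies to $W=D$, whose components span $\pic Z\otimes\Q$. For a regular neighborhood $U$ of $D$, Mumford's presentation \cite{mumford} of $\pi_1(U\setminus D)$ has one meridian $\gamma_E$ for each component $E$. Meridians of adjacent curves commute, and $\gamma_E^{-E^2}$ is the product of the meridians of the neighbors of $E$, in a chosen order. So the meridians along an arm are powers of the one at its tip. Along $L$, starting from the tip, they are
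\begin{equation}\label{eq:meridians}
c,\ c^2,\ \dots,\ c^{s-1},\quad\text{followed by $c^{2s-1}$ in type $\mathcal B^3_2$.}
\end{equation}
In every case the meridian of $L_1$ is $c^k$. If $a$ and $b$ are the meridians at the tips of $A$ and $B$, then $\pi$ is generated by $a,b,c$, and
\begin{equation}\label{eq:seifert}
a^\alpha=b^\beta=c^n=a^{\alpha-1}b^{\beta-1}c^k.
\end{equation}

\begin{lemma}\label{lem:boundary}\mbox{}
\begin{enumerate}
\item The element $c^n$ is central in $\pi$, and the index of the normal closure of $c$ divides $\alpha$.
\item The group $H_1(M)$ has order $\alpha s$.
\item No meridian of a component of $L$ is trivial in $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $c^n$ is a power of each generator. Setting $c=1$ in \eqref{eq:seifert} gives $a^\alpha=1$ and $b=a^{-1}$.

(2) By duality, $H_1(M)$ is the cokernel of $H^2(Z)\to H^2(D)$. As $H^2(Z)$ is unimodular, $|H_1(M)|^2$ is the absolute value of the determinant of the intersection matrix of $D$. This is
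\[
\alpha\beta n\Bigl(-1+\frac{\alpha-1}{\alpha}+\frac{\beta-1}{\beta}+\frac kn\Bigr)
=(\alpha\beta-\alpha-\beta)n+\alpha\beta k=(\alpha s)^2 .
\]

(3) By (1) and (2), the order of $c$ in $H_1(M)$ is a multiple of $s$. No exponent in \eqref{eq:meridians} is a multiple of $s$.
\end{proof}

\subsection{The anticanonical cycle}
\mbox{}

\begin{proposition}\label{prop:F}
There is a $(-1)$-curve $F\sim-K-L$. It satisfies $F\cdot L_1=F\cdot L_r=1$ and meets no other component of $D$.
\end{proposition}

\begin{proof}
Let $F$ first denote the class $-K-L$. By adjunction it has degree $1$ on $L_1$ and $L_r$, and degree $0$ on the other components of $D$. In all three families $D$ has $p+10$ components, so $K^2=-p$; also $K\cdot L=p+1$. Hence $K\cdot F=F^2=-1$.

The divisor $\Phi=A_1+2C+B_1$ has degree $0$ on each of its components, so it is nef. Since $(K-F)\cdot\Phi=-2$, we have $h^2(F)=0$, and Riemann--Roch gives $h^0(F)\geq1$. From now on let $F$ be an effective divisor in this class. As $F\cdot\Phi=0$ and $B_2\cdot\Phi=1$, the curve $B_2$ is not a component of $F$. A curve of the chain $A+C+B$ which is not a component of $F$ is disjoint from $F$, so its neighbors are not components either. Therefore $F$ is disjoint from this whole chain.

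Since $F^2<0$, some component $\Gamma$ of $F$ has $F\cdot\Gamma<0$. It does not lie in $D$, but it meets $D$, because $D$ spans $\pic Z\otimes\Q$. So $\Gamma\cdot D=\Gamma\cdot L\geq1$. We claim that
\[
p_a(L+\Gamma)=p_a(\Gamma)+\Gamma\cdot L-1\geq1 .
\]
Otherwise $\Gamma$ would be a smooth rational curve meeting $D$ once, transversally, and a meridian of a component of $L$ would contract in $\Gamma\setminus D\cong\C$. This contradicts Lemma~\ref{lem:boundary}(3).

Riemann--Roch now gives $h^0(\Gamma-F)=h^0(K+L+\Gamma)\geq p_a(L+\Gamma)\geq1$. As $F-\Gamma$ is effective, $F=\Gamma$. An irreducible curve with $K\cdot F=F^2=-1$ is a $(-1)$-curve.
\end{proof}

\subsection{Fundamental group of the Milnor fibre for \texorpdfstring{$\mathcal B^3_2(p)$}{B32(p)}}\label{sec:b}
\mbox{}

\begin{proposition}\label{prop:unique}
In type $\mathcal B^3_2(p)$, the pair $(Z,D)$, with its components labeled, is unique up to isomorphism.
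\end{proposition}

\begin{proof}
Contract in turn the $p+2$ curves $F,L_r,\dots,L_3$, keeping the names of the other curves. The Picard number drops to $8$, we have $L_1^2=0$, and $L_2$ meets $L_1$ transversally at two points. So $|L_1|$ is a ruling with section $C$. The chains $A$ and $B$ lie in fibres, which are distinct because both chains meet $C$. Each of these two fibres also contains a $(-1)$-curve, and the Picard number leaves no room for further components.

The $(-1)$-curve $E$ in the fibre of $A$ meets $A_2$, since the chain $[1,2,2,2]$ is negative definite. The fibre is then $A_1+2A_2+A_3+2E$, and $L_2\cdot E=1$. Contract $E,A_2,A_3$, do the same for $B$, and contract $C$ to a point $o$. The result is $\PP^2$. In it $L_2$ is a smooth conic missing $o$, and $A_1,B_1,L_1$ are lines through $o$. The first two are tangent to the conic, at points $q_A$ and $q_B$. The third meets it at the image $q$ of $F$.

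We recover $Z$ by blowing up $o$, three successive infinitely near points of the conic at each of $q_A$ and $q_B$, and $p+2$ successive infinitely near points of $L_1$ at $q$. The curve $D$ is the preimage of the conic and the three lines, minus the last exceptional curves over $q_A,q_B,q$. All of this is determined by the conic with its three distinct points $q_A,q_B,q$, which is unique up to a projective transformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b23}]
By Proposition~\ref{prop:unique}, every $\qhd$ smoothing of $\mathcal B^3_2(p)$ has the same pair $(Z,D)$ as the smoothing of Theorem~\ref{thm:quotient}. So it has the same Milnor fibre, and by Pinkham's correspondence between pairs and smoothing components \cite[Theorem~1.2]{w7} it lies on the same component. Hence $\pi_1(M)\cong G$, and Proposition~\ref{prop:group} applies with $m=p+2$.
\end{proof}

\subsection{Fundamental group of the Milnor fibre for \texorpdfstring{$\mathcal C^3_2(p)$ and $\mathcal C^3_3(p)$}{C32(p) and C33(p)}}\label{sec:c}
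\mbox{}

In these two families $r=k$ and $s=k+1$.

\begin{proposition}\label{prop:twogen}
The group $\pi$ is generated by $c$ and an element $g$ with $gcg^{-1}=c^{-k}$.
\end{proposition}

\begin{proof}
The divisor $H=L_1+2L_2+\dots+kL_k+(k+1)F$ has degree $0$ on $L_2,\dots,L_k,F$, so $H^2=H\cdot L_1=k-p>0$. By Lemma~\ref{lem:lefschetz}, it suffices to find such generators for $\pi_1(U\setminus D)$, where $U$ is a regular neighborhood of $L\cup F$.

Let $V$ be a regular neighborhood of $L$. Up to homotopy, $V\setminus D$ consists of circle bundles over a disk (for $L_k$) and over annuli (for the other $L_j$), glued in a row along tori. This is a solid torus with core $c$, so $\pi_1(V\setminus D)=\langle c\rangle$.

Suppose that $F$ meets $L_1$ and $L_k$ at distinct points. Up to homotopy, $U\setminus D$ is obtained from $V\setminus D$ by attaching the annulus $F\setminus V$. Its two boundary circles, oriented as meridians of $L_k$ and $L_1$, represent $c$ and $c^k$, and they are inverse to each other in the annulus. By van Kampen's theorem,
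\[
\pi_1(U\setminus D)=\langle c,g\mid gcg^{-1}=c^{-k}\rangle .
\]
The only other possibility is that $k=2$ and $F$ passes through $L_1\cap L_2$. Then $F\setminus V$ is a disk, attached along the product $c^{k+1}$ of the two meridians, and we can take $g=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:c23} and~\ref{thm:c33}]
Since $c^n$ is central, conjugating it by $g$ gives
\[
c^{n(k+1)}=1 .
\]
So $\langle c\rangle$ is finite. Conjugation by $g$ maps it into itself, hence onto itself, and $\langle c\rangle$ is normal in $\pi$. By Lemma~\ref{lem:boundary}(1), $g^\alpha$ lies in $\langle c\rangle$. It therefore commutes with $c$, which means that
\[
c^{(-k)^\alpha-1}=1 .
\]
For $\mathcal C^3_2(p)$ this exponent is $-(k+1)(k^2-k+1)$, and $k^2-k+1$ is prime to $n=k^2+1$. For $\mathcal C^3_3(p)$ it is $(k+1)(k-1)$, and $k-1$ is prime to $n=k^2-k+1$. In both cases $c^{k+1}=1$, that is, $gcg^{-1}=c$. Thus $\pi$ is abelian. By Lemma~\ref{lem:boundary}(2) its order is $\alpha s$, which is $3(p+3)$ or $2(p+4)$ respectively.

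It remains to find a generator. Since $c^k=c^{-1}$, the relations \eqref{eq:seifert} give $ab=c^{n-1}$, and so $b^\alpha=c^{\alpha(n-1)-n}$. Modulo $k+1$ we have $n\equiv2$ when $\alpha=3$, and $n\equiv3$ when $\alpha=2$. Either way $b^\alpha=c$. Hence $c$ and $a$ are powers of $b$, and $\pi$ is cyclic.
\end{proof}

\begin{remark}
The relation of Proposition~\ref{prop:twogen} also appears in type $\mathcal B^3_2(p)$, as $TST^{-1}=S^{-k}$. There $n=2m^2$ and $(k^4-1)/(k+1)$ have the common factor $2m$, so the coprimality used above fails. This leaves room for a non-abelian group.
\end{remark}

\end{document}
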